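# Polynomial-time likelihood approximation for context-dependent substitutions, insertions and deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many models of molecular evolution, the rate of a mutation depends on the neighbouring letters. The likelihood then no longer factorises, and existing approximations with guaranteed error have exponential worst-case cost. We construct a fully polynomial randomised approximation scheme for the likelihood of arbitrary sequences, on a phylogeny with a bounded number of branches of bounded length. For substitution models, relative error $\varepsilon$ on $n$ sites costs $n^2\varepsilon^{-2}$ operations up to logarithms, whatever the number of mutations. The cost remains polynomial for unaligned sequences subject to context-dependent insertions and deletions of single letters. As a corollary, alignments and ancestral sequences can be sampled approximately from their posterior distribution in polynomial time.

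## 1 Introduction

Likelihood methods in phylogenetics rely on the independence of sites. Under this assumption, the likelihood is computed by pruning (Felsenstein, 1981). If single letters may also be inserted and deleted at constant rates, it is computed by dynamic programming, in polynomial time for a fixed number of sequences (Thorne et al., 1991; Lunter et al., 2003).

Actual mutation rates depend on the context, as in CpG deamination or the hypermutation of antibodies. Models of this kind have been used for over twenty-five years; see Jensen and Pedersen (2000), Hwang and Green (2004), Siepel and Haussler (2004) and Yaari et al. (2013). Special classes are partly solvable (Bérard et al., 2008), but in general one resorts to Monte Carlo or composite approximations.

The best error bounds known to us are due to Mathews and Schmidler (2025a,b). They concern two sequences of length $n$ that differ by $O(\sqrt n)$ substitutions, over a correspondingly short time. The cost is exponential in the number of differences for importance sampling, and in the size of the largest cluster of differences for sequential Monte Carlo. Li et al. (2025) extend these algorithms to trees.

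Less is known about insertions and deletions, which change the set of neighbours of a letter as time passes. Hickey and Blanchette (2011) and Arribas-Gil and Matias (2012) introduce context directly in a model of alignments. Hajiaghayi et al. (2014) give a Monte Carlo method for the continuous-time process, without a polynomial bound. The survey of Mrzik et al. (2026, Section 3.2) lists the combination of context dependence with explicit insertions and deletions as an open problem.

We show that the likelihood of the continuous-time process can be approximated in polynomial time, both with and without single-letter insertions and deletions. The data are arbitrary, and the context dependence need not be weak. Our algorithm builds the evolutionary history from left to right. Mutations whose context is not yet complete receive a provisional constant weight, so the error depends on the number of mutations next to a cut. The main difficulty is to bound this number conditionally on the data, which may force long runs of insertions or deletions. We prove that its mean is at most logarithmic. The reason is that a burst of deletions can be spread over a longer time interval, and the resulting gain in volume exceeds the cost of the changed contexts.

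Several ingredients are classical. The ordering of letters is that of Thorne et al. (1991). Particle filters running along the sites were used by Huet (2014) for a solvable class of substitution models. Our variance calculation follows the martingale approach to unnormalised Feynman-Kac measures (Del Moral, 2004; Cérou et al., 2011). Keeping a sample in each cell of a dynamic programme is familiar from approximate counting (Arenas et al., 2021). The selection of a locally worst region is in the spirit of Ruelle's (1970) superstability estimates.

Section 2 sets up the model. Section 3 proves local estimates for the conditioned process, and Section 4 deduces the logarithmic bound. Section 5 evaluates the error induced by a cut. Section 6 constructs the particle approximation, and Section 7 states the main theorem. Section 8 treats specific models and unobserved roots.

## 2 Model and notations

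Let $\mathcal A$ be an alphabet of $q\ge2$ letters. An *edit* $e=(\alpha,c,c',\beta)$ turns the word $\alpha c\beta$ into $\alpha c'\beta$. Here $\alpha,\beta$ are words, and $c\ne c'$ are letters or the empty word. Thus $e$ is a substitution, an insertion or a deletion, and at most $2q(\ell+1)$ edits apply to a word of length $\ell$. Each edit occurs at rate $\rho(e)$. The process runs from the root of a tree to its leaves, independently on sister branches.

**Hypothesis 1.** *For some $r_0\ge1$, the rate $\rho(e)$ depends only on $c$, $c'$, the last $r_0$ letters of $\alpha$ and the first $r_0$ letters of $\beta$ (all the letters, if the word is shorter).*

**Hypothesis 2.** *For some $0<\rho_-\le\rho_+$, one of the following holds.*

- *(S) Only substitutions occur, and their rates lie in $[\rho_-,\rho_+]$.*
- *(I) All substitutions, insertions and deletions have rates in $[\rho_-,\rho_+]$.*

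**Hypothesis 3.** *The tree has at most $b_0$ branches, with lengths in $(0,T]$.*

In case (S), "edit" means substitution and all observed words have the same length. In this case the rates may also depend on the site; the letters of a subword then keep their original sites.

The data $\mathbf x$ consist of the word $x$ at the root and the words at the leaves. All have length at most $n$. The likelihood $\mathcal L(\mathbf x)$ is the probability of the leaf words given $x$. We set
$$\bar n=n+2+\log^+(1/t_{\min}),$$
where $t_{\min}$ is the shortest branch length. Constants $C$ depend only on $q,r_0,\rho_\pm,b_0,T$, and may change from line to line. Arithmetic operations, elementary functions and uniform random draws have unit cost.

A *history* $H$ consists of a root word and a finite sequence of timed edits on each branch. A letter keeps its identity when it is substituted. We write $|H|$ for the number of edits, and $\mathcal H(\mathbf x)$ for the set of histories that agree with $\mathbf x$. The reference measure $dH$ is counting measure on the edits times Lebesgue measure on their times. Null sets, such as ties between times, are ignored.

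Let $V(\sigma)$ be the total rate of the edits that apply to $\sigma$, and let $\Delta(e)=V(\alpha c'\beta)-V(\alpha c\beta)$. Let $L$ be the total length of the tree, and $L_s$ the length of the part that descends from the point $s$. The density of a history is $\prod\rho(e)\exp\{-\int V(\sigma_s)ds\}$, where $\sigma_s$ is the word at $s$. Writing $V(\sigma_s)$ as $V(x)$ plus its increments gives
$$
\mathcal L(\mathbf x)=e^{-LV(x)}Z(\mathbf x),\qquad Z(\mathbf x)=\int_{\mathcal H(\mathbf x)}w(H)\,dH,\qquad w(H)=\prod_{(s,e)\in H}f(s,e),
$$
with $f(s,e)=\rho(e)\exp\{-L_s\Delta(e)\}$.

Put $r=2r_0$. The *context* of $e$ consists of the last $r$ letters of $\alpha$ and the first $r$ letters of $\beta$. The increment $\Delta(e)$ is bounded, and depends only on $c$, $c'$ and the context. Hence $f$ is a *local weight*. By this we mean that it depends on $e$ only through $c$, $c'$ and the context, and that, for some $B\ge2$,
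$$
B^{-1}\le f\le B,\qquad |\partial_s\log f|\le B\quad\text{along each branch}.
$$

An edit is *right-exposed* if $|\beta|<r$, *left-exposed* if $|\alpha|<r$, and *exposed* in either case. Let $K_R(H)$ and $K_L(H)$ count the right- and left-exposed edits. Let $H\otimes H'$ be the history obtained by running $H$ and $H'$ side by side. Only the edits exposed on the inner side can change context, so
$$
w(H\otimes H')\ge w(H)\,w(H')\,B^{-2K_R(H)-2K_L(H')}.\tag{1}
$$
Finally, define $w^+$ as $w$, except that every exposed edit has weight $B$. Let $Z^+$ be the corresponding integral. Then
$$
w\le w^+\le w\,B^{2K_L+2K_R},\qquad w^+(H\otimes H')\le w^+(H)\,w^+(H').\tag{2}
$$

## 3 Local estimates for the conditioned process

Sections 3 and 4 concern a single branch and an arbitrary local weight. Their constants depend on $q,r,B,T$ only. The *bridge* from $v$ to $v'$ on an interval $J$ is the probability measure proportional to $w(H)dH$ on the histories from $v$ to $v'$; we assume that the total mass is finite. Given the words at the ends of a subinterval, the history on that subinterval is again a bridge. The class of bridges is stable under time reversal and under left-right reflection.

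In this section we are in case (I). We add at each end of the word a *sentinel*, that is, a fictitious letter that is never edited. The *rank* of a letter is the number of letters to its right. A *survivor* of $J$ is a letter present throughout $J$, sentinels included.

The *track* of a letter $a$ of the initial word starts at $a$. Whenever the letter it follows is deleted, it moves to the right neighbour of that letter. An edit is *near $a$* if at most $r$ letters separate it from the letter followed. At any time, at most $4q(r+2)$ possible edits are near $a$.

Two survivors $a,b$, with $a$ to the left of $b$, split a history in two parts. The *inner* part consists of the edits strictly between them, and the *outer* part of the others. An outer edit that is near neither $a$ nor $b$ has a weight that does not depend on the inner part.

We write $d(u,u')$ for the edit distance, so that $d(u,u')\le|u|\vee|u'|$.

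**Lemma 1.** *Consider a bridge on $J$, with $|J|\le1$. Fix two letters $a,b$ of the initial word and two positions in the final word. Let $u$ and $u'$ be the words that they enclose. Let $j,h,|u|\le M$, where $M\ge1$. Suppose that, after each sequence of edits of $u$, at most $h$ of the possible next edits are declared special. Consider the event that:*

- *$a$ and $b$ survive and end at the chosen positions;*
- *at most $M$ outer edits are near $a$ or $b$;*
- *there are $j$ inner edits, of which at least $k$ are special.*

*Its probability is at most*
$$C_0^M\,(h/M)^k\,|J|^{\,j-d(u,u')},\qquad C_0=2e^{6q}B^4.$$

*Proof.* We may assume that $k$ is an integer and that $d=d(u,u')\le j$. Condition on the outer part. Up to a factor that does not depend on the inner part, each history with at most $M$ inner edits has weight between $B^{-2M}$ and $B^{2M}$.

Along a sequence of $j$ edits of $u$, the word has length at most $2M$. There are thus at most $6qM$ choices at each step. The inner histories in the event therefore have volume at most
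$$
2^jh^k(6qM)^{j-k}\frac{|J|^j}{j!}\le(2e^{6q})^M(h/M)^k|J|^j.
$$
On the other hand, an optimal alignment of $u$ and $u'$ provides $d$ edits that act on distinct letters and may occur at arbitrary times. This gives a set of inner histories of volume $|J|^d$. Taking the ratio concludes the proof. ∎

Number the survivors $0,1,2,\dots$ from right to left. *Box $i$* is the region between survivors $i+1$ and $i$. Its *size* is the number of edits in this region, plus the number of substitutions of survivor $i$. Each letter that appears in a box is inserted or deleted during $J$, so a box never holds more letters than its size.

Let $\Phi(m)=re^{\sqrt m}$. Define $X(J)$ as the largest $m$ such that some box of index at most $\Phi(m)$ has size $m$, or as $0$ if there is none. Right-exposed edits are counted in the sizes of boxes $0,\dots,r$, so
$$
\text{the number of right-exposed edits in }J\text{ is at most }(r+1)X(J).\tag{3}
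$$
Since $\Phi$ is increasing, we also have:
$$
\text{if }X(J)\le2m,\text{ every box of index at most }\Phi(2m)\text{ has size at most }2m.\tag{4}
$$

A box with initial word $u$ and final word $u'$ is *shrinking* if $|u|\ge|u'|$. The deletions of the letters of $u$ are its *main* edits, and its other inner edits are *extra*. A letter of the box becomes *marked* when it is inserted or substituted. An inner edit is *tainted* if it acts on a marked letter or has a marked letter in its context.

Let $C_1=eC_0^{6(r+2)}$. We choose positive constants $\eta,\theta,\tau$, in this order, such that
$$
B^{20\eta}=2^{1/8};\qquad \theta\le\eta,\quad C_1(q\theta)^\eta\le1,\quad(4eqB/\theta)^\theta\le B^\eta;\qquad C_1\tau^\theta\le1,\quad B\tau\le\tfrac1{20}.\tag{5}
$$
We also set $D_m=(\Phi(m)+1)(2m+1)$.

**Lemma 2.** *For $m$ larger than a constant, and for any bridge on an interval $J$ with $|J|\le\tau$, the probability that $X(J)\le2m$ and one of the following events occurs is at most $e^{-m/2}$.*

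- *(a) More than $\eta m$ edits are near some letter of the initial word of rank at most $D_m$.*
- *(b) A shrinking box of index at most $\Phi(m)$ has more than $\theta m$ extra edits.*
- *(c) A shrinking box of index at most $\Phi(m)$ has at most $\theta m$ extra edits and more than $\eta m$ tainted edits.*

*Proof.* In (a), let $i\le D_m$ be the index of the first survivor at or to the right of the letter concerned. Take for $a,b$ the survivors $i+r+2$ and $i-r-2$, replaced by the sentinels if these indices are out of range. All the edits near the letter are then inner edits. In (b) and (c), take for $a,b$ the two survivors that delimit the box.

For large $m$, we have $D_m+2r+3\le\Phi(2m)$. Hence (4) applies to the boxes between $a$ and $b$, and to the $r+2$ boxes that contain the nearby outer edits on each side. The requirements of Lemma 1 thus hold with $M=6(r+2)m$.

Again by (4), the initial and final ranks of $a$ and $b$ are at most $(\Phi(2m)+1)(2m+1)$. There are therefore $e^{O(\sqrt m)}$ choices for these positions, for $j$, and for the letter in (a). For each choice we apply Lemma 1.

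For (a), the special edits are those near the letter. Then $h=4q(r+2)$, and the probability is at most $C_0^M(q/m)^{\eta m}$.

For (b), take $k=0$. Since $j-d(u,u')\ge j-|u|>\theta m$, the probability is at most $C_0^M\tau^{\theta m}$.

For (c), at most $\theta m$ letters are ever marked. Declare the tainted edits special as long as this bound holds. Then $h=4q(r+2)\theta m$, and the probability is at most $C_0^M(q\theta)^{\eta m}$.

By (5), each of these three bounds is at most $e^{-m}$ for large $m$. A union bound concludes the proof. ∎

A large shrinking box that escapes Lemma 2 is close to a pure burst of deletions. The next lemma shows that such a burst is unlikely.

**Lemma 3.** *Let $J'$ be an interval that immediately follows $J$, with $|J|,|J'|\le\tau$ and $|J'|\ge|J|/2$. Consider a bridge on $J\cup J'$. Fix two letters $a,b$ of the initial word, enclosing a word $u$ of length $\ell\in[m/2,m]$. Let $\mathcal S$ be the event that:*

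- *$a$ and $b$ are consecutive survivors of $J$;*
- *the box between them has at most $m$ inner edits, of which at most $\theta m$ are extra and at most $\eta m$ are tainted;*
- *in $J$, at most $\eta m$ edits are near $a$, and at most $\eta m$ are near $b$;*
- *in $J'$, at most $\eta m$ edits are near $b$.*

*Then $\mathbb P(\mathcal S)\le2^{-m/8}$.*

*Proof.* Let $\omega=(O,u',H')$ collect the outer history on $J$, the final word of the box, and the history on $J'$. Let $\Omega$ be the set of triples compatible with the endpoints of the bridge such that $|u'|\le\theta m$, at most $2\eta m$ edits of $O$ are near $a$ or $b$, and at most $\eta m$ edits of $H'$ are near $b$. Let $W(\omega)$ be the product of the weights of the remaining edits of $O$ and $H'$.

For $\mathbf d\in J^\ell$, let $G_{\mathbf d}$ be the history of the isolated word $u$ in which the $i$th letter is deleted at time $d_i$, and nothing else happens. Let $\mathcal D$ be the set of $\mathbf d$ for which $G_{\mathbf d}$ has at most $3\eta m$ exposed edits. Put
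$$
I=\int_\Omega W(\omega)\,|J|^{|u'|}\,d\omega\int_{\mathcal D}w(G_{\mathbf d})\,d\mathbf d.
$$

We first bound the mass of $\mathcal S$ from above. Take a history in $\mathcal S$, and let $\mathbf d$ be the times of its main edits. Each letter of $u'$ comes from an extra edit, so $\omega\in\Omega$. The edits of $O$ and $H'$ have total weight at most $B^{3\eta m}W(\omega)$.

A main edit that is not tainted, and is near neither $a$ nor $b$, has a context made of $r$ unaltered letters of $u$ on each side. It has the same weight in $G_{\mathbf d}$, where it is not exposed. Hence $\mathbf d\in\mathcal D$, and the main edits have total weight at most $B^{6\eta m}w(G_{\mathbf d})$.

Given $\mathbf d$, the inner history is determined by its extra edits. Their number $k$ lies between $|u'|$ and $\theta m$, and there are at most $4qm$ choices for each. Using $\sum_{k\le K}y^k/k!\le(ey/K)^K$ for $K\le y$, we see that they contribute at most
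$$
\sum_{|u'|\le k\le\theta m}\frac{(4qBm|J|)^k}{k!}\le|J|^{|u'|}\Big(\frac{4eqB}{\theta}\Big)^{\theta m}\le|J|^{|u'|}B^{\eta m}.
$$
The mass of $\mathcal S$ is thus at most $B^{10\eta m}I$.

We now bound the total mass from below. Let $\phi$ be the increasing affine bijection from $J$ onto $J\cup J'$. Its slope is at least $3/2$. Given $\omega\in\Omega$, $\mathbf d\in\mathcal D$ and $\mathbf s\in J^{|u'|}$, construct a history as follows.

- On $J$, run $O$, and insert the letters of $u'$ at the times $\mathbf s$, between $a$ and what remains of $u$.
- On $J'$, run $H'$, keeping what remains of $u$ as a contiguous block immediately to the left of the track of $b$. The letters that $H'$ inserts at that place go to the left of the block.
- Delete the $i$th letter of $u$ at time $\phi(d_i)$.

This history has the required endpoints. The construction is injective: the letters of $u$ are identified by their initial positions, and erasing them gives back $\omega$ and $\mathbf s$. It multiplies volumes by at least $(3/2)^\ell$.

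The edits counted in $W(\omega)$ keep their contexts. The other edits of $O$ and $H'$, together with the insertions of $u'$, have total weight at least $B^{-4\eta m}$. The letters of $u$ are deleted in the same order as in $G_{\mathbf d}$, so the non-exposed edits of $G_{\mathbf d}$ keep their contexts too. Their times move by at most $\tau$. The deletions therefore have total weight at least $B^{-6\eta m}e^{-B\tau\ell}w(G_{\mathbf d})$.

Since $\frac32e^{-B\tau}\ge\sqrt2$, the total mass is at least $B^{-10\eta m}2^{\ell/2}I$. It follows that $\mathbb P(\mathcal S)\le B^{20\eta m}2^{-m/4}=2^{-m/8}$. ∎

## 4 Number of edits near the end of the word

We use the following observation. Let $(X_j)_{j\in\mathbb Z}$ be nonnegative with finite support, and put
$$Y_j=X_j\,\mathbf 1\{X_{j-1}\vee X_{j+1}\le2X_j\}.$$
If $j$ maximises $2^{-|j-i|}X_j$, then $Y_j=X_j$. Hence
$$
X_i\le\sum_j2^{-|j-i|}Y_j.\tag{6}
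$$

**Lemma 4.** *For any bridge on $[0,t]$, with $t\le T$, one has $\mathbb EK_R\le C$ in case (S), and*
$$\mathbb EK_R\le C\log(2+\mathbb E|H|)$$
*in case (I).*

*Proof.* Consider case (S) first. Cut the word into blocks of $r$ sites, starting from the right. Let $X_j$ be the number of edits in block $j$, so that $K_R=X_1$. Condition on the edits outside block $j$, and suppose that $X_{j\pm1}\le2m$. Among these edits, at most $4m$ have a weight that depends on block $j$.

The histories of block $j$ with $m$ edits have volume at most $(qrt)^m/m!$. Those that use only the $d\le m$ necessary substitutions have volume $t^d$. Hence, for $m\ge1$,
$$
\mathbb P(Y_j=m)\le B^{10m}(qr)^m(1\vee T)^m/m!,
$$
and (6) gives the result.

Now consider case (I). Cut $[0,t]$ into $\lceil T/\tau\rceil+2$ equal parts. Subdivide the first and last parts dyadically, towards $0$ and $t$ respectively. This gives consecutive intervals $(J_j)_{j\in\mathbb Z}$ of length at most $\tau$. Adjacent lengths differ by a factor of at most $2$, and $J_j$ lies within distance $C2^{-|j|}t$ of an end of $[0,t]$. Let $X_j=X(J_j)$. By (3) and (6),
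$$
K_R\le3(r+1)\sum_jY_j.\tag{7}
$$

Suppose that $Y_j=m$, with $m$ large. Then $J_j$ has a box of size $m$ and index at most $\Phi(m)$. By (4), its delimiters $a,b$ have rank at most $D_m$ at both ends of $J_j$.

Assume that this box is shrinking. Apply Lemma 2 on $J_j$ and on $J_{j+1}$. Outside an event of probability $2e^{-m/2}$, none of (a), (b), (c) occurs on either interval. Then $b$ is substituted at most $\eta m$ times in $J_j$, and the box has at most $\theta m$ extra edits. Its initial word thus has length at least $(1-\eta-\theta)m\ge m/2$. So the event of Lemma 3 occurs on $J_j\cup J_{j+1}$, for one of at most $(D_m+1)^2$ pairs $(a,b)$.

If the box is not shrinking, reverse time and use $J_{j-1}$ in place of $J_{j+1}$. Boxes and sizes are unchanged by time reversal. Altogether,
$$
\mathbb P(Y_j=m)\le4e^{-m/2}+2(D_m+1)^22^{-m/8},
$$
and hence $\mathbb EY_j^2\le C$.

It remains to check that the intervals very close to the ends are usually empty. Condition on the sequence of edits, of length $k\ge1$, and let $s_1$ be the first edit time. For $0\le\xi\le1/(2k)$, apply the map $s\mapsto s+\xi(t-s)$ to all the times. Its Jacobian is at least $1/2$, and it multiplies the weight by at least $e^{-BT/2}$. It sends $\{s_1\le\delta t\}$ into $\{\xi t\le s_1\le(\xi+\delta)t\}$. These images are disjoint for $\xi=0,2\delta,4\delta,\dots$, so the conditional probability of $\{s_1\le\delta t\}$ is at most $Ck\delta$. The same bound holds at the other end of $[0,t]$.

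Therefore $\mathbb P(Y_j>0)\le C2^{-|j|}\mathbb E|H|$. By the Cauchy–Schwarz inequality,
$$
\mathbb EY_j\le C\min\{1,(2^{-|j|}\mathbb E|H|)^{1/2}\}.
$$
Summing over $j$ in (7) concludes the proof. ∎

A logarithm is to be expected here. If $n$ letters are created from the empty word by insertions at a constant rate, their order of appearance is a uniform permutation. The insertions at the right end are then its records, whose mean number is of order $\log n$.

## 5 Error induced by a cut

We return to the tree and to the weight $f$ of Section 2. For $\lambda>0$, let $\pi_\lambda$ be the probability measure on $\mathcal H(\mathbf x)$ proportional to $w(H)\lambda^{K_R(H)}dH$. Let $Z_\lambda(\mathbf x)$ be its normalising constant, and $\mathbb E_\lambda$ the corresponding expectation. Thus $\pi_1$ is the posterior distribution of the history. The bounds below are uniform for $\lambda$ in a fixed compact subset of $(0,\infty)$.

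**Lemma 5.** *In case (I), $Z_\lambda(\mathbf x)$ is finite. Moreover, there is a constant $z>1$ such that $\mathbb E_\lambda z^{|H|}\le\exp(C\bar n^2)$. In particular, $\mathbb E_\lambda|H|\le C\bar n^2$.*

*Proof.* Run the unconditioned process from $x$, one branch after another, parents first. After $k$ edits, the intensity of the next one is at most $C(n+1+k)$. Comparison with a Yule process started from $n+1$ individuals gives $\mathbb Ez^{2|H|}\le2^{n+1}$ for some constant $z>1$. Right-exposed edits have bounded intensity, so $\mathbb E\lambda^{2K_R}\le C$. Since $V(x)\le C(n+1)$, the Cauchy–Schwarz inequality gives
$$
\int_{\mathcal H(\mathbf x)}w(H)\,\lambda^{K_R(H)}z^{|H|}\,dH\le C^{n+1}.
$$
For a lower bound on $Z_\lambda$, keep the word $x$ on all internal branches. On each terminal branch, use the at most $n$ edits of an optimal alignment, at arbitrary times. This gives $Z_\lambda\ge\exp(-C\bar n^2)$. The last claim follows from Jensen's inequality. ∎

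We write $\mathbf x\mathbf x'$ for the data obtained by concatenation at each observed node.

**Lemma 6.** *There is a number $\Gamma\ge1$, with $\Gamma\le C$ in case (S) and $\Gamma\le\bar n^C$ in case (I), such that, for all data made of words of length at most $n$,*
$$
Z^+(\mathbf x)\le\Gamma Z(\mathbf x),\qquad Z^+(\mathbf x)\,Z^+(\mathbf x')\le\Gamma\,Z^+(\mathbf x\mathbf x').
$$

*Proof.* Multiplying $f$ by $\lambda$ on the right-exposed edits gives another local weight. Under $\pi_\lambda$, and given the words at the nodes, the history on each branch is a bridge for this weight. Lemmas 4 and 5 and Jensen's inequality thus give $\mathbb E_\lambda K_R\le C\log\bar n$ in case (I), and $\mathbb E_\lambda K_R\le C$ in case (S).

The derivative of $\log Z_\lambda$ with respect to $\log\lambda$ is $\mathbb E_\lambda K_R$. Integrating, we obtain, for each fixed $\lambda>0$,
$$
\gamma^{-1}\le\mathbb E_1\lambda^{K_R}\le\gamma,\tag{8}
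$$
with $\gamma=\bar n^C$ in case (I) and $\gamma=C$ in case (S). By reflection, (8) also holds for $K_L$. The first claim follows from (2), (8) and the Cauchy–Schwarz inequality.

For the second claim, let $H\in\mathcal H(\mathbf x)$ and $H'\in\mathcal H(\mathbf x')$, and put $K=K_R(H)+K_L(H')$. The pair $(H,H')$ amounts to the history $H\otimes H'$ together with a colouring of its letters, in which the first colour always precedes the second. The colouring of the root word is prescribed. The colour of an inserted letter is forced, unless it is inserted at the boundary between the two colours. In that case the insertion is counted in $K$.

Fix the history, and resolve each free choice by a fair coin. A given colouring is obtained with probability at least $2^{-K}$. Hence the sum of $2^{-K}$ over all colourings is at most one. Using (1), and (8) with $\lambda=1/(2B^2)$, we get
$$
Z(\mathbf x\mathbf x')\ge\iint w(H\otimes H')\,2^{-K}\,dH\,dH'\ge\gamma^{-2}Z(\mathbf x)\,Z(\mathbf x').
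$$
Combining this with the first claim and with $Z\le Z^+$ concludes the proof, after enlarging $\Gamma$. ∎

## 6 Particle approximation

A *column* is a history in which exactly one letter ever appears. To decompose a history into columns, we list its letters as follows. Start with those of the root word. Go through the branches in a fixed order, parents first, and through the edits of each branch in time order. Put each inserted letter immediately after its left neighbour in the list, or at the front if it has none.

The list is compatible with every word of the history. In particular, its last letter is rightmost wherever it is present. The history can thus be written $H\otimes\chi$, where $\chi$ is the column of that letter. We call such a pair $(H,\chi)$ *admissible*. The map $(H,\chi)\mapsto H\otimes\chi$ is a measure-preserving bijection from admissible pairs onto histories with at least one letter.

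Let $\mathbf i$ be a vector of prefix lengths, one for each observed word, and let $\mathbf n$ be the vector of full lengths. We write $\mathbf x_{\le\mathbf i}$ for the prefixes, and $\mathbf x_{(\mathbf i,\mathbf j]}$ for the subwords between $\mathbf i$ and $\mathbf j$. Let $F_{\mathbf i,p}$ be the restriction of $w^+(H)dH$ to the histories of $\mathcal H(\mathbf x_{\le\mathbf i})$ in which $p$ letters appear in total. The measure $F_{\mathbf 0,0}$ is carried by the empty history, and $F_{\mathbf i,0}=0$ for $\mathbf i\ne\mathbf 0$.

For a vector $\delta\le\mathbf i$ of zeros and ones, let $\kappa_{\mathbf i,\delta}$ be the mass of $w^+(\chi)d\chi$ on the columns in $\mathcal H(\mathbf x_{(\mathbf i-\delta,\mathbf i]})$. Let $Q_{\mathbf i,\delta}$ be the corresponding probability measure; pairs $(\mathbf i,\delta)$ of mass zero are omitted. We have the Feynman-Kac recursion
$$
F_{\mathbf i,p}(\varphi)=\sum_\delta\iint F_{\mathbf i-\delta,p-1}(dH)\,Q_{\mathbf i,\delta}(d\chi)\,\Psi_{\mathbf i,\delta}(H,\chi)\,\varphi(H\otimes\chi),\tag{9}
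$$
with potentials
$$
\Psi_{\mathbf i,\delta}(H,\chi)=\kappa_{\mathbf i,\delta}\,\frac{w^+(H\otimes\chi)}{w^+(H)\,w^+(\chi)}\,\mathbf 1\{(H,\chi)\text{ admissible}\}.
$$
By (2), $\Psi_{\mathbf i,\delta}\le\kappa_{\mathbf i,\delta}$. Let $\Lambda$ be the number of pairs $(\mathbf i,\delta)$. In case (I), $\Lambda\le(2n+2)^{b_0+1}$. In case (S), only $\mathbf i=(p,\dots,p)$ and $\delta=(1,\dots,1)$ occur, and $\Lambda=n$.

The algorithm has two parameters, $N$ and $p_*$. Set $\hat F_{\mathbf i,0}=F_{\mathbf i,0}$. For $p=1,\dots,p_*$, and for each $(\mathbf i,\delta)$ with $\hat F_{\mathbf i-\delta,p-1}\ne0$:

1. Draw $N$ independent histories $H^k$ from the normalised version of $\hat F_{\mathbf i-\delta,p-1}$.
2. Draw $N$ independent columns $\chi^k$ from $Q_{\mathbf i,\delta}$.
3. Add to $\hat F_{\mathbf i,p}$ the $N$ atoms $H^k\otimes\chi^k$, with masses $\hat F_{\mathbf i-\delta,p-1}(1)\,\Psi_{\mathbf i,\delta}(H^k,\chi^k)/N$.

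Step 2 takes constant expected time. Indeed, all the edits of a column are exposed, so $w^+(\chi)=B^{|\chi|}$. On each branch, a column is a path through $q+2$ states: not yet inserted, present with a given value, or deleted. One enumerates the boundedly many assignments of states to the nodes in which the letter is created exactly once. Their masses, and hence $\kappa_{\mathbf i,\delta}$, are products of entries of matrix exponentials of fixed size. On each branch one then draws the number of jumps, the jumps, and uniform times, as in Hobolth and Stone (2009). Feasible end states can be joined in at most two jumps. It follows that $Q_{\mathbf i,\delta}(|\chi|>k)\le Ce^{-k}$, uniformly in the branch lengths.

**Lemma 7.** *Let $N\ge2\Lambda\Gamma^4$. For any $\mathbf j$ and any test function $0\le\varphi\le1$, the variable $\hat S=\sum_{p\le p_*}\hat F_{\mathbf j,p}(\varphi)$ has mean $S=\sum_{p\le p_*}F_{\mathbf j,p}(\varphi)$, and*
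$$
\operatorname{Var}\hat S\le\frac{2\Lambda\Gamma^4}{N}\,Z^+(\mathbf x_{\le\mathbf j})^2.
$$

*Proof.* Set $h_{\mathbf i,p}=0$ if $p>p_*$ or $\mathbf i\not\le\mathbf j$. Otherwise, define by backward recursion
$$
h_{\mathbf i,p}(H)=\mathbf 1\{\mathbf i=\mathbf j\}\varphi(H)+\sum_\delta\int Q_{\mathbf i+\delta,\delta}(d\chi)\,\Psi_{\mathbf i+\delta,\delta}(H,\chi)\,h_{\mathbf i+\delta,p+1}(H\otimes\chi).
$$
The decomposition into admissible columns is unique. Unrolling the recursion therefore shows that $h_{\mathbf i,p}(H)$ is the integral of
$$\varphi(H\otimes H')\,w^+(H\otimes H')/w^+(H)$$
over $H'$ in a subset of $\mathcal H(\mathbf x_{(\mathbf i,\mathbf j]})$. By (2), $h_{\mathbf i,p}\le Z^+(\mathbf x_{(\mathbf i,\mathbf j]})$.

The sequence
$$
\sum_{p'<p}\hat F_{\mathbf j,p'}(\varphi)+\sum_{\mathbf i}\hat F_{\mathbf i,p}(h_{\mathbf i,p}),\qquad0\le p\le p_*,
$$
is a martingale that starts at $S$, by (9), and ends at $\hat S$. Its $p$th increment is a sum of conditionally independent centred terms, one for each $(\mathbf i,\delta)$. Hence
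$$
\operatorname{Var}\hat S\le\frac1N\sum_{\mathbf i\le\mathbf j,\ \delta}\ \sum_{p=1}^{p_*}\mathbb E\big[\hat F_{\mathbf i-\delta,p-1}(1)^2\big]\,\kappa_{\mathbf i,\delta}^2\,Z^+(\mathbf x_{(\mathbf i,\mathbf j]})^2.
$$
Put
$$
\Theta=\max_{\mathbf i}\ \mathbb E\Big[\Big(\sum_{p\le p_*}\hat F_{\mathbf i,p}(1)\Big)^2\Big]\Big/Z^+(\mathbf x_{\le\mathbf i})^2.
$$
This number is finite, since the potentials are bounded. We have $\kappa_{\mathbf i,\delta}\le Z^+(\mathbf x_{(\mathbf i-\delta,\mathbf i]})$, so two applications of Lemma 6 give
$$
Z^+(\mathbf x_{\le\mathbf i-\delta})\,\kappa_{\mathbf i,\delta}\,Z^+(\mathbf x_{(\mathbf i,\mathbf j]})\le\Gamma^2Z^+(\mathbf x_{\le\mathbf j}).
$$
Therefore $\operatorname{Var}\hat S\le\Theta\Lambda\Gamma^4Z^+(\mathbf x_{\le\mathbf j})^2/N$.

Take $\varphi=1$, for which $S\le Z^+(\mathbf x_{\le\mathbf j})$, and maximise over $\mathbf j$. This gives $\Theta\le1+\Theta\Lambda\Gamma^4/N$. Hence $\Theta\le2$, and the result follows. ∎

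## 7 Main result

Our estimator of the likelihood is
$$
\hat{\mathcal L}=e^{-LV(x)}\sum_{p\le p_*}\hat F_{\mathbf n,p}(w/w^+).
$$

**Theorem 8.** *Assume Hypotheses 1 to 3, and let $\varepsilon\in(0,1)$. One may choose $N$ and $p_*$ such that, for all data $\mathbf x$ made of words of length at most $n$,*
$$
\mathbb E\Big[\Big(\frac{\hat{\mathcal L}}{\mathcal L(\mathbf x)}-1\Big)^2\Big]\le\varepsilon^2.
$$
*In case (S), the estimator is unbiased and its expected cost is at most*
$$C\,n^2\,\varepsilon^{-2}\log^2(2n/\varepsilon).$$
*In case (I), its expected cost is at most*
$$\bar n^{\,C}\,\varepsilon^{-2}\log^C(3/\varepsilon).$$

*Proof.* In case (S), take $p_*=n$. In case (I), a history contains at most $n+|H|$ letters. By Lemma 5, we may take $p_*\le C\{\bar n^2+\log(1/\varepsilon)\}$ such that the histories with more than $p_*$ letters have posterior probability at most $\varepsilon/2$. By Lemma 7, the relative bias is then zero in case (S), and at most $\varepsilon/2$ in case (I).

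Take $N=\lceil4\Lambda\Gamma^6/\varepsilon^2\rceil$. Lemma 7 with $\varphi=w/w^+$, together with $Z^+\le\Gamma Z$, bounds the relative variance by $2\Lambda\Gamma^6/N\le\varepsilon^2/2$. This proves the error bound.

We turn to the cost. Each particle is stored as a column and a pointer to its parent. The number of edits in a column has exponential tails. So the longest column drawn has $O(\log(\Lambda p_*N))$ edits, in every moment.

In case (S), there are $nN$ draws, with $N\le Cn/\varepsilon^2$. Every pair is admissible, and the potential depends only on the last $2r+1$ columns. Each draw thus costs $O(\log^2(nN))$ operations on average, resampling included. The final evaluation of $w/w^+$ fits within the same total.

In case (I), there are at most $\Lambda p_*N$ draws. Each requires the list of letters and the weight of a history with at most $p_*$ columns. These are computed in time polynomial in the size of that history. The bounds on $\Lambda$, $\Gamma$ and $p_*$ give the result. ∎

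By Chebyshev's inequality, the relative error exceeds $2\varepsilon$ with probability at most $1/4$. The median of $O(\log(1/\zeta))$ independent runs reduces this probability to $\zeta$. Since $\bar n$ is at most of the order of the size of the input, this is a fully polynomial randomised approximation scheme.

**Corollary 9.** *At the same cost, one may draw a history whose law is within total variation distance $2\varepsilon$ of the posterior distribution $\pi_1$.*

*Proof.* Let $\hat\mu=\sum_{p\le p_*}(w/w^+)\hat F_{\mathbf n,p}/Z(\mathbf x)$. Draw a history from $\hat\mu/\hat\mu(1)$, or return an arbitrary one if $\hat\mu=0$. For any event $A$, the probability that the output lies in $A$ differs from $\mathbb E\hat\mu(A)$ by at most $\mathbb E|\hat\mu(1)-1|\le\varepsilon$. By Lemma 7, $\mathbb E\hat\mu(A)$ differs from $\pi_1(A)$ by at most $\varepsilon/2$. ∎

## 8 Applications to practical models

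### 8.1 CpG and hypermutation models

In the CpG model, a positive single-site rate is multiplied by a fixed factor for each CG pair to which the site belongs. This is case (S) with $r_0=1$. Five-letter hypermutation models such as that of Yaari et al. (2013) correspond to $r_0=2$, provided their rates are positive. The root may be a known germline sequence.

For a tree with a single branch, this is the problem of Mathews and Schmidler (2025a,b) with contiguous contexts. Theorem 8 removes the exponential dependence on the differences between the two sequences. It also removes the restriction on their number, and its constants are uniform over all times $t\le T$. Those authors also treat some non-contiguous contexts, which our result does not cover.

### 8.2 Statistical alignment with context

Case (I) contains the model of Thorne et al. (1991), with all its rates allowed to depend on the flanking letters. For instance, insertions and deletions may be more frequent in homopolymer runs, while substitutions are subject to the CpG effect. Theorem 8 approximates the likelihood summed over all alignments and all ancestral words. A history determines an alignment and the words at the internal nodes, so Corollary 9 samples these jointly.

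### 8.3 Unobserved root

Suppose that the root word is not observed, but is generated by a fixed Markov chain of finite order with positive transition probabilities. In case (S), the chain is run for $n$ steps. In case (I), it has a positive probability of stopping at each step. Let $\nu(x)$ be the probability of generating $x$ (in case (S), of generating $x$ as a prefix).

**Corollary 10.** *Theorem 8 and Corollary 9 hold for the likelihood of the leaf words in this model, with constants that also depend on $\nu$.*

*Proof.* Put $g(x)=\nu(x)e^{-LV(x)}$. Both $\log\nu$ and $V$ are sums of bounded local terms. Hence $C_2^{-1}\le g(xx')/\{g(x)g(x')\}\le C_2$ for some constant $C_2$.

The root word is now summed over as part of the history. Replace $w$ by $g(x)w$, and $w^+$ by $C_2g(x)w^+$. Then $Z$ is the likelihood, and $w\le w^+$. The submultiplicativity in (2) still holds. Inequality (1) and the upper bound on $w^+$ in (2) hold up to a factor $C_2$.

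Lemmas 1 to 4 concern a single branch and are unchanged. In Lemma 5, the Yule comparison gives $\mathbb E[z^{2|H|}\mid x]\le\psi(z)^{|x|+1}$, where $\psi(z)\to1$ as $z\downarrow1$. In case (I), the length $|x|$ has exponential tails under $\nu$. Thus, for $z$ close to one, Lemma 5 holds with $|H|+|x|$ in place of $|H|$. The lower bound on $Z_\lambda$ is obtained from the empty root word.

In Lemma 6, the root word now has at most $|x|+1$ colourings in case (I), and still only one in case (S). In case (I), this costs an additional factor $1+\mathbb E_1|x|\le C\bar n^2$ in $\Gamma$.

In Section 6, the vectors $\mathbf i$ and $\delta$ are indexed by the leaves only, and the state of a column at the root is sampled with the other node states. The estimator is $\sum_{p\le p_*}\hat F_{\mathbf n,p}(w/w^+)$. The remaining arguments apply as they stand. ∎

## 9 Conclusion

For a bounded tree and positive rates with a bounded context, the likelihood of arbitrary sequences can be approximated in polynomial time, with or without single-letter insertions and deletions. Three questions remain.

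First, our constants are large, and we have not tested the algorithm numerically. In case (I), the exponent depends on the model and on the tree. One would like to know whether, for two sequences, it can be made absolute.

Second, we do not treat insertions or deletions of several letters at once. Such an event may straddle a cut, and the comparison of Lemma 6 would have to account for the time shared by its two halves.

Third, the positivity in Hypothesis 2 excludes codon models with forbidden transitions. Covering them would require a replacement for the minimal histories used in Lemmas 1 and 4.
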